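\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
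\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title{K\"ahler--Ricci solitons on quiver moduli and the depth of a network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wang and Zhu, a smooth Fano quotient of a vector space by a torus carries a K\"ahler--Ricci soliton. We show that this fails for non-abelian groups, and we find the exact depth at which it fails for the framed quiver moduli of feed-forward networks: all Fano framed moduli of the $A_s$ quiver carry solitons if and only if $s\le 2$. The weighted stability thresholds of the counterexamples can be arbitrarily small, and we identify the singular limit of their K\"ahler--Ricci flow. We also construct K-unstable smooth Fano quiver moduli with finite automorphism group.
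\end{abstract}

\section{Introduction}

A neural network has an underlying directed graph, and its weights form a representation of that graph. Jeffreys and Lau \cite{JL} used this to replace the space of weights by a compact manifold, the framed quiver moduli $\cM_{\vec n,\vec d}$, and to view training as a gradient flow on it. Such a flow depends on a metric. They constructed an explicit K\"ahler metric from the curvature of the universal bundles, taking the theory of K\"ahler--Einstein metrics and the Ricci flow as motivation.

This leads to the problem of whether $\cM_{\vec n,\vec d}$ has a \emph{canonical} metric. For a Fano manifold the natural candidate is a \emph{K\"ahler--Ricci soliton}, that is, a K\"ahler form with
\[ \Ric\omega-\omega=\mathcal L_v\omega \]
for a holomorphic vector field $v$. A soliton is unique up to automorphisms \cite{TZ1,TZ2}, and the case $v=0$ is the K\"ahler--Einstein equation.

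There are good reasons to expect existence. If all $d_i=1$, the moduli space is toric, and every toric Fano manifold has a soliton by Wang and Zhu \cite{WZ}. If the quiver has no arrow, the moduli space is a product of Grassmannians. Fano homogeneous toric bundles, which mix these two cases, also have solitons \cite{PS}. So one is led to ask for a \emph{non-abelian Wang--Zhu theorem}:

\begin{quote}
\emph{Does every smooth Fano quiver moduli space, or more generally every smooth Fano GIT quotient of a vector space by a reductive group acting freely on the semistable locus, carry a K\"ahler--Ricci soliton?}
\end{quote}

We answer this question in the negative. For the quiver $A_s=(1\to2\to\cdots\to s)$ of a feed-forward network, we determine exactly where the failure begins.

\begin{theorem}[Combining Theorems \ref{thm:no}, \ref{thm:delta}, \ref{thm:flow} and \ref{thm:yes}]\label{thm:main}
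All Fano framed moduli spaces of $A_s$ carry K\"ahler--Ricci solitons if and only if $s\le2$.

More precisely, for $k\ge1$ and $m\ge 9$, let $X_{m,k}$ be the framed moduli space of $A_{k+2}$ with
\[ \vec d=(m+k-1,m+k-2,\dots,m;\ m,\ 1),\qquad \vec n=(m+k,0,\dots,0;\ 1,\ 0). \]
\begin{enumerate}
\item $X_{m,k}$ is a Fano manifold with no K\"ahler--Ricci soliton.
\item The weighted stability threshold of $X_{m,m}$ is $O(1/m)$.
\item The normalized K\"ahler--Ricci flow on $X_{m,k}$ converges to an explicit singular Fano variety, which has ordinary double points transverse to a flag manifold.
\end{enumerate}
\end{theorem}

A soliton forces the threshold in (2) to be at least $1$. Thus the question has a negative answer even up to a constant factor. The first counterexample is very concrete: $X_{9,1}$ is the $26$-dimensional Schubert variety of flags
\[ \text{point}\subset\text{line}\subset\text{hyperplane}\subset\bP^{10} \]
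whose point lies on a fixed hyperplane. The positive half of the theorem applies to the network with one hidden layer that serves as the main example in \cite{JL}, for all widths that make it Fano (Example \ref{ex:JL}).

The manifolds $X_{m,k}$ have large automorphism groups. One could hope that the failure is caused by the vector fields, and that a Fano quiver moduli space without any is K\"ahler--Einstein. This is also false, already for Mumford's moduli spaces of linear subspaces.

\begin{theorem}[same as Theorem \ref{thm:finite}]\label{thm:main2}
Let $Y_b$ be the anticanonical GIT moduli space of ordered configurations of one point, $b$ lines and four hyperplanes in $\bP^{2b-1}$. If $b$ is sufficiently large and $3\nmid b$, then $Y_b$ is a Fano manifold with finite automorphism group which is not K-semistable. In particular it has no K\"ahler--Ricci soliton.
\end{theorem}

Both constructions rest on one observation. A determinant of large degree on the representation space can behave like a linear coordinate $x_0$ on the quotient, where it enters a quadratic relation $x_0y_0+x_1y_1+\dots=0$. On a toric manifold, the soliton vector field scales each coordinate so that its mean vanishing order becomes $1$. Here the relation prevents us from scaling $x_0y_0$ separately from the other terms. The non-abelian part of the quotient lowers the degrees of those terms, and this pushes the mean vanishing order of $x_0$ above $1$.

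The existence result needs a different argument. We reduce it to an inequality for the expected positions of the particles in a log-gas, and prove that inequality for any number of particles.

\subsection*{Some related works}
The structure of framed quiver moduli is due to Reineke \cite{Re}, and Fano quiver moduli were studied systematically in \cite{FRS}. We recall an affirmative answer to the question above being conjectured by Donaldson. We have not been able to confirm a reference, so we have stated it only as a question.

Our main external tool is Delcroix's criterion for spherical varieties \cite{De1}, which builds on \cite{DS}. Fano manifolds without solitons are known outside the class considered here. Among them are Tian's deformations of the Mukai--Umemura threefold \cite{Ti}, which are K-semistable, and some group compactifications \cite{De2}. Singular limits of the K\"ahler--Ricci flow were first found in \cite{LTZ}, and limits for general spherical manifolds are studied in \cite{WaZ}. The closest precedent for our mechanism is Delcroix's observation \cite{De3} that a quadric can be destabilized by a suitably chosen weight function. In our examples the weight cannot be chosen, since it is dictated by the preceding layers of the network.

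Moduli spaces of bundles on a curve are quotients of an infinite-dimensional affine space, and their K-stability appears in the problem list \cite{XZ}. Theorem \ref{thm:main2} shows that there is no general principle of this kind in finite dimensions: K-semistability does not descend from a homogeneous Fano manifold to its free anticanonical quotient by a simple group.

\subsection*{Organization of this paper}
Section 2 recalls framed quiver moduli and the results on solitons that we use. Section 3 treats the manifolds $X_{m,k}$. Section 4 proves existence for $A_2$, and Section 5 proves Theorem \ref{thm:main2}. The last three sections can be read independently.

\section{Review of framed quiver moduli and solitons}

\subsection{Framed moduli of a chain}
A framed representation of $A_s$ consists of vector spaces $V_i$ of dimension $d_i$ with maps $V_{i-1}\to V_i$ and $\C^{n_i}\to V_i$, where $V_0=0$. It is stable if each map $\C^{n_i}\oplus V_{i-1}\to V_i$ is onto. The group $\prod_i\GL_{d_i}$ acts freely on the stable locus, and the quotient $\cM=\cM_{\vec n,\vec d}$ is a GIT quotient of a vector space.

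Write $\Gr(E,d)$ for the bundle of rank $d$ quotients of $E$. Then $\cM$ is a tower whose $i$-th step is $\Gr(\cO^{n_i}\oplus\cV_{i-1},d_i)$, with universal quotient $\cV_i$ \cite{Re}. Multiplying the relative anticanonical bundles gives, equivariantly for $\prod_i\GL_{n_i}$,
\begin{equation}\label{eq:K}
K_\cM^{-1}=\bigotimes_i(\det\cV_i)^{\,n_i+d_{i-1}-d_{i+1}}\otimes(\det\C^{n_i})^{-d_i},\qquad d_0=d_{s+1}=0 .
\end{equation}
The surjections $\bigoplus_{j\le i}\cO^{n_j}\to\cV_i$ embed $\cM$ in a product of Grassmannians. Hence $\cM$ is Fano if all the exponents $n_i+d_{i-1}-d_{i+1}$ are positive.

\subsection{Solitons on spherical varieties}
Let a connected reductive group $G$ act on a klt Fano variety $X$. Put $R_\ell=H^0(X,-\ell K_X)$, with its natural $G$-action. Suppose that every $R_\ell$ is multiplicity-free, which means that $X$ is spherical. We use the following data.

The \emph{moment polytope} $\Delta$ is the closure of the set of $\lambda/\ell$, where $\lambda$ is a highest weight of $R_\ell$. Let $\Phi$ be the set of positive roots that are not orthogonal to all of $\Delta$, and let $\kappa$ be their sum. For a linear form $\zeta$, let $\bary_\zeta$ be the barycenter of $\Delta$ for the measure
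\[ e^{\langle\zeta,\lambda\rangle}\prod_{\alpha\in\Phi}(\alpha,\lambda)\,d\lambda . \]
Let $\Xi$ be the dual of the opposite of the valuation cone. It can be read off from the section ring of any ample $G$-linearized line bundle: it is the closed convex cone generated by the weights $\lambda+\mu-\nu$ such that the simple summand $V_\nu$ occurs in the product $V_\lambda\cdot V_\mu$ (apply \cite[\S5]{Kn} to the affine cone).

\begin{theorem}[Delcroix {\cite[Theorem A]{De1}}]\label{thm:Del}
A spherical Fano manifold has a K\"ahler--Ricci soliton if and only if there is a linear form $\zeta$ vanishing on $\Xi$ such that $\bary_\zeta-\kappa$ lies in the relative interior of $\Xi$. In that case $\zeta$ is the soliton vector field, up to a fixed normalization.
\end{theorem}

The forms vanishing on $\Xi$ correspond to $G$-invariant vector fields. No other fields need to be considered, because a soliton can be moved by an automorphism so that it is invariant under a maximal compact subgroup of $G$ \cite{TZ1,TZ2}. The criterion also holds for singular solitons on klt spherical Fano varieties \cite{LLW}.

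Whether or not a soliton exists, there is a unique candidate field $\zeta$ \cite{TZ2}. It vanishes on $\Xi$ and satisfies $\bary_\zeta-\kappa\in\operatorname{span}\Xi$. Let $D$ be a $\zeta$-invariant prime divisor over $X$. Take a basis of $R_\ell$ consisting of $\zeta$-eigenvectors and compatible with $\ord_D$, and average $\ord_D/\ell$ over it with the weights $e^{\langle\zeta,\lambda\rangle/\ell}$. Let $S_\zeta(D)$ be the limit as $\ell\to\infty$. The \emph{weighted stability threshold} is
\[ \delta_\zeta(X)=\inf_D A_X(D)/S_\zeta(D), \]
where $A_X$ is the log discrepancy. If $X$ has a soliton, then $\delta_\zeta(X)\ge1$; see \cite{BLXZ}.

Finally, we need the following consequence of the uniqueness theorems of Han and Li \cite{HL}, which rest on \cite{CSW,DeS}.

\begin{theorem}[\cite{HL}]\label{thm:HL}
Let $X$ be a Fano manifold. Suppose that a decreasing multiplicative real filtration of its anticanonical ring has as associated graded ring the anticanonical ring of a klt Fano variety $X^0$. Suppose that $X^0$ has a soliton whose weight function is $e^{-w/\ell}$, where $w$ is the filtration degree. Then the normalized K\"ahler--Ricci flow on $X$, from any initial metric in $2\pi c_1(X)$, has Gromov--Hausdorff limit $X^0$.
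\end{theorem}

\section{Framed quiver moduli without solitons}

\subsection{The manifolds and their moment polytopes}
\begin{defn}
For $m\ge2$ and $k\ge1$, let $X=X_{m,k}$ be the framed moduli space with the vectors $\vec d,\vec n$ of Theorem \ref{thm:main}. The group $G=\GL_{m+k}$ acts on it through the first framing.
\end{defn}

The exponents in \eqref{eq:K} are $(2,\dots,2,1;m,m)$, so $X$ is Fano. The first $k$ steps of the tower form the flag manifold $B$ of successive quotients of $\C^{m+k}$ of dimensions $m+k-1,\dots,m$. Put $\cV=\cV_k$, which has rank $m$, and $E=\cO\oplus\cV$. The last two steps choose a line $L\subset E$ and a rank one quotient $E\to M$ that kills $L$. Thus $X$ is the hypersurface
\begin{equation}\label{eq:quadric}
x_0y_0+Q=0\quad\text{in}\quad \Gr(E,m)\times_B\Gr(E,1).
\end{equation}
Here $x_0\colon L\to\cO$ and $y_0\colon\cO\to M$ are the components along $\cO$, and $Q=\sum_{i=1}^m x_iy_i$ is the composite $L\to\cV\to M$. By adjunction, $K_X^{-1}=K_B^{-1}\otimes(M\otimes L^{-1})^m$.

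Put $\theta_j=m+2j-1$. For $\xi\in\R$, let $\E_\xi$ denote expectation for the probability measure on $[0,m]^2$ proportional to
\begin{equation}\label{eq:density}
(pq)^{m-2}(p+q)\prod_{j=1}^k(\theta_j-p)(\theta_j+q)\;e^{\xi(p-q)}\,dp\,dq .
\end{equation}

\begin{prop}\label{prop:crit}
$X$ is spherical, and its candidate field is given by the number $\xi$ with $\E_\xi p=\E_\xi q$. It has a soliton if and only if this common value exceeds $m-1$.
\end{prop}

\begin{proof}
Let $\cH_{p,q}=S_{(q,0,\dots,0,-p)}\cV$, where $S$ denotes the Schur functor. Pieri's rule gives
\[ \Sym(\cV^*\oplus\cV)=\bigoplus_{j,p,q\ge0}Q^j\,\cH_{p,q}. \]
The relation \eqref{eq:quadric} eliminates $Q$. So the relative bihomogeneous coordinate ring of $X\to B$ is the direct sum of the bundles $x_0^iy_0^j\cH_{p,q}$, and
\begin{equation}\label{eq:R}
R_\ell=\bigoplus_{0\le p,q\le\ell m}x_0^{\ell m-p}\,y_0^{\ell m-q}\,H^0(B,\cH_{p,q}\otimes K_B^{-\ell}).
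\end{equation}
The weight of $K_B^{-1}$ is $\kappa_B=(k,\dots,k,\,k-\theta_1,\dots,k-\theta_k)$, where $k$ is repeated $m$ times. By Borel--Weil, the summand in \eqref{eq:R} is simple with highest weight $\ell\kappa_B+q\epsilon_1-p\epsilon_m$. This weight is dominant because $p\le\ell\theta_1$.

Hence $X$ is spherical and
\[ \Delta=\{\kappa_B+q\epsilon_1-p\epsilon_m: 0\le p,q\le m\}. \]
The roots orthogonal to $\Delta$ are those involving only the indices $2,\dots,m-1$. So $\kappa$ is the point $p=q=m-1$, and $\prod_{\alpha\in\Phi}(\alpha,\lambda)$ is a constant times the polynomial in \eqref{eq:density}.

We have $\cH_{p,q}\cdot\cH_{p',q'}\subset\bigoplus_{j\ge0}Q^j\cH_{p+p'-j,\,q+q'-j}$, so $\Xi\subset\R_{\ge0}(\epsilon_1-\epsilon_m)$. The term $j=1$ occurs in $\cH_{1,0}\cdot\cH_{0,1}$. It also occurs for global sections, because the bundles in \eqref{eq:R} are globally generated. Therefore $\Xi=\R_{\ge0}(\epsilon_1-\epsilon_m)$. Up to constants, the forms vanishing on $\Xi$ restrict to the multiples of $p-q$ on $\Delta$. Now apply Theorem \ref{thm:Del}.
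\end{proof}

\subsection{Non-existence}
We use two elementary facts. First, multiplying a density on an interval by a non-increasing function, and normalizing, does not increase its mean. Second, a non-negative random variable $y$ with a log-concave density satisfies $\E y^2\le2(\E y)^2$ \cite{KPB}.

\begin{theorem}\label{thm:no}
Let $m\ge9$ and $k\ge1$. Then $\min(\E_\xi p,\E_\xi q)<m-1$ for every $\xi\in\R$. Consequently $X_{m,k}$ has no K\"ahler--Ricci soliton.
\end{theorem}

\begin{proof}
Put $\eta=\xi-\sum_{j=2}^k1/\theta_j$ and $\eta_0=\frac{3}{2(m-2)}$. The density \eqref{eq:density} is the product of
\[ (pq)^{m-2}(p+q)(m+1-p)(m+1+q)\,e^{\eta(p-q)} \]
and the functions $(\theta_j-p)e^{p/\theta_j}$ and $(\theta_j+q)e^{-q/\theta_j}$ for $j\ge2$. These functions are non-increasing on $[0,m]$.

\emph{Case $\eta>\eta_0$.} The functions $(p+q)/q$ and $(m+1+q)/\sqrt q$ are non-increasing in $q\in(0,m]$. Conditioning on $p$, we get $\E_\xi q\le\E' q$, where $\E'$ refers to the density proportional to $q^{m-1/2}e^{-\eta q}$ on $[0,m]$. Put $y=m-q$. The derivative of $q^{m+1/2}(m-q)e^{-\eta q}$ has integral zero, which says that
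\[ m=(m+\tfrac32)\,\E'y-\eta\,(m\,\E'y-\E'y^2). \]
Suppose $\E'y\le1$. Then $\E'y^2\le2\E'y$, and so
\[ m\le\big(m+\tfrac32-\eta(m-2)\big)\E'y<m\,\E'y\le m, \]
which is absurd. Hence $\E_\xi q<m-1$.

\emph{Case $\eta\le\eta_0$.} Put $c=m(1+\eta_0)$, so that $c<m+2$. The functions $(p+q)/p$ and $e^{\eta p}p^{-m\eta_0}$ are non-increasing in $p\in(0,m]$. Conditioning on $q$ and putting $x=m-p$, we get
\[ \E_\xi x\ge\frac{\E''[x(1+x)]}{\E''[1+x]}, \]
where $\E''$ refers to the density proportional to $p^{c-1}$ on $[0,m]$. For $m\ge9$,
\[ \E''x^2=\frac{2m^2}{(c+1)(c+2)}>\frac{2m^2}{(m+3)(m+4)}>1 . \]
Hence $\E_\xi x>1$, that is, $\E_\xi p<m-1$.

The last assertion follows from Proposition \ref{prop:crit}.
\end{proof}

\subsection{Deep networks}
The instability is unbounded when depth and width grow together.

\begin{theorem}\label{thm:delta}
If $m\ge e^{10}$, then $\delta_\zeta(X_{m,m})\le 2e^{10}/m$.
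\end{theorem}

\begin{proof}
Let $\xi$ be the candidate. The divisor $D=\{x_0=0\}$ is a tower of projective bundles over $B$. So it is a $G$-invariant prime divisor, and $A_X(D)=1$. By \eqref{eq:R} and Weyl's dimension formula,
\[ S_\zeta(D)\ge\E_\xi(m-p)=\E_\xi(m-q). \]
Let $F$ be the density \eqref{eq:density} with $k=m$, and put $\varepsilon=e^{-10}$. Note that a probability density on $[0,m]$ which is non-decreasing on $[0,T]$ has mean at least $T/2$.

If $\xi\ge3$, then for $q\ge m/2$,
\[ \partial_q\log F\le\frac{m-1}{q}+\frac{m}{m+q}-\xi<0 . \]
Hence $\E_\xi(m-q)\ge m/4$.

If $\xi\le3$, then for $x=m-p\le\varepsilon m$,
\[ \sum_{j=1}^m\frac1{\theta_j-p}=\sum_{j=1}^m\frac1{x+2j-1}\ge\frac12\log\frac{x+2m+1}{x+1}\ge\frac12\log\frac{2m}{2\varepsilon m}=5 . \]
So $\partial_p\log F\le2-5+3=0$ in this range, and $\E_\xi(m-p)\ge\varepsilon m/2$.

In both cases $S_\zeta(D)\ge\varepsilon m/2$.
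\end{proof}

\subsection{The limit of the K\"ahler--Ricci flow}
Let $X^0\subset\Gr(E,m)\times_B\Gr(E,1)$ be the hypersurface $Q=0$. Its singular locus is the copy of $B$ on which $x_i=y_i=0$ for all $i\ge1$. The transverse singularity is an ordinary double point of dimension $2m-1$.

\begin{theorem}\label{thm:flow}
For $m\ge9$ and $k\ge1$, every normalized K\"ahler--Ricci flow in $2\pi c_1(X_{m,k})$ has Gromov--Hausdorff limit $X^0$.
\end{theorem}

\begin{proof}
The variety $X^0$ is normal, Gorenstein and klt. Its anticanonical bundle is the restriction of
\[ \big(K_B^{-1}\otimes(\det\cV)^{-m}\big)\otimes\det(E/L)^m\otimes M^m . \]
This is ample, since the first factor is ample on $B$ and the product of the others is globally generated and relatively ample. The anticanonical ring of $X^0$ has the same decomposition \eqref{eq:R}, but now $Q=0$ in products. So $X^0$ is spherical with the same $\Delta$ and $\kappa$, and with $\Xi=0$.

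Put $x=m-p$ and $y=m-q$, and consider
\[ H(u,v)=\log\E_0\,e^{-u(x-1)-v(y-1)} . \]
This function is strictly convex. It is proper because $(1,1)$ is an interior point of $[0,m]^2$. At its minimum $(u_*,v_*)$ the weighted barycenter is $\kappa$. By the singular version of Theorem \ref{thm:Del}, $X^0$ has a soliton with weight $e^{-u_*x-v_*y}$.

Let $\xi$ be the candidate for $X$. By Theorem \ref{thm:no}, $\nabla H(\xi,-\xi)$ is a negative multiple of $(1,1)$. Convexity then forces $u_*+v_*>0$.

Filter the anticanonical ring of $X$ by giving the summand $x_0^iy_0^jH^0(\cH_{p,q}\otimes K_B^{-\ell})$ the degree $u_*i+v_*j$. Each substitution $Q=-x_0y_0$ raises the degree by $u_*+v_*>0$. So the filtration is multiplicative, and its associated graded ring is the anticanonical ring of $X^0$. Theorem \ref{thm:HL} applies.
\end{proof}

\section{Existence of solitons for the $A_2$ quiver}

\begin{theorem}\label{thm:yes}
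Every Fano framed moduli space of $A_1$ or $A_2$ has a K\"ahler--Ricci soliton.
\end{theorem}

For $A_1$ the moduli space is a Grassmannian. For $A_2$, write $\vec n=(N,n)$ and $\vec d=(d,e)$, so that $\cM=\Gr(\cO^n\oplus\cV_1,e)$ over $\Gr(\C^N,d)$. If $d\in\{0,N\}$, $e\in\{0,n+d\}$ or $n=0$, then $\cM$ is a flag manifold and is K\"ahler--Einstein. We exclude these cases from now on.

\subsection{Reduction to a log-gas}
Put
\[ a=N-e,\quad b=n+d,\quad \alpha=|d-e|,\quad\beta=|n-e|,\quad\gamma=N-d, \]
and $r=\min(d,e)-(e-n)_+\ge1$. By \eqref{eq:K}, the exponents of $\det\cV_1$ and $\det\cV_2$ in $K_\cM^{-1}$ are $a$ and $b$.

A point of $\cM$ is a pair of kernels $K_1\subset K_2\subset\C^{N+n}$ with $K_1\subset\C^N$. Fix $K_2$ containing an $(N-d+1)$-dimensional subspace of $\C^N$, and let $K_1$ move in a pencil of hyperplanes of that subspace. This curve has anticanonical degree $a$. So $\cM$ is Fano exactly when $a\ge1$, which we now assume. Note that
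\begin{equation}\label{eq:param}
b=2r+\alpha+\beta,\qquad 0<\gamma\le a+\alpha .
\end{equation}

Consider the probability measure on $\{0\le t_1\le\dots\le t_r\le b\}$ with density proportional to
\begin{equation}\label{eq:gas}
\prod_{i<j}(t_j-t_i)^2\ \prod_{i}t_i^\alpha(b-t_i)^\beta(t_i+a)^\gamma e^{\xi t_i}.
\end{equation}
Put $m_i=\E t_i$ and $\rho_i=\alpha+2i-1$. Since $0<\sum\rho_i=r(r+\alpha)<rb$, there is a unique $\xi$ with $\sum m_i=\sum\rho_i$. We fix this $\xi$.

\begin{lemma}\label{lem:reduce}
$\cM$ has a soliton if and only if
\begin{equation}\label{eq:goal}
f(k):=\sum_{i\le k}(m_i-\rho_i)<0\qquad\text{for }1\le k<r .
\end{equation}
\end{lemma}

\begin{proof}
Take $G=\GL_N\times\GL_n$. The direct image of $(\det\cV_2)^{\ell b}$ on $\Gr(\C^N,d)$ is the Schur functor of $\cV_1\oplus\cO^n$ for the rectangle with $e$ rows of length $\ell b$. It equals $\bigoplus_\lambda S_\lambda\cV_1\otimes S_{\lambda^c}\C^n$, where $\lambda$ runs over the partitions in the rectangle and $\lambda^c_j=\ell b-\lambda_{e+1-j}$. By Borel--Weil,
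\[ R_\ell=\bigoplus_\lambda S_{\lambda+(\ell a,\dots,\ell a)}\C^N\otimes S_{\lambda^c}\C^n\otimes(\det\C^N)^{-\ell d}\otimes(\det\C^n)^{-\ell e}. \]
Here $\ell a$ is added to the first $d$ entries, and the sum is over those $\lambda$ with $\lambda_i=\ell b$ for $i\le e-n$ and $\lambda_i=0$ for $i>\min(d,e)$. Thus $\cM$ is spherical.

List the $r$ remaining numbers $\lambda_i/\ell$ in increasing order as $t_1,\dots,t_r$. Apart from the determinant twists, and with exponents denoting repetition, the points of $\Delta$ are the pairs of weights
\begin{gather*}
\big((a+b)^{(e-n)_+},\ a+t_r,\dots,a+t_1,\ a^{(d-e)_+},\ 0^{N-d}\big),\\
\big(b^{(e-d)_+},\ b-t_1,\dots,b-t_r,\ 0^{(n-e)_+}\big).
\end{gather*}
So the product over $\Phi$ is a constant times the polynomial in \eqref{eq:gas}. Each coordinate of $\kappa$ is the number of generically smaller entries of its weight minus the number of generically larger ones. After subtracting the twists $d$ and $e$, one reads off that $\kappa$ is the point $t=\rho$.

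Elements of $\Xi$ are parallel to $\Delta$ and are non-negative combinations of positive roots. Hence
\[ \Xi\subset\Big\{t:\ \sum_i t_i=0,\ \ \sum_{i\le k}t_i\le0\text{ for }1\le k<r\Big\}. \]
We claim equality. Use the ample bundle $\det\cV_1\otimes\det\cV_2$. Its simple modules of sections come from the globally generated bundles $\det\cV_1\otimes M_j$, where
\[ M_j=\Lambda^j\cV_1\otimes\Lambda^{e-j}\C^n,\qquad (e-n)_+\le j\le\min(d,e). \]
Let $j$ lie strictly between these bounds. Take a basis $v_i$ of a fiber of $\cV_1$ and a basis $c_i$ of $\C^n$. Put $I=(v_1,\dots,v_{j-1},c_1,\dots,c_{e-j-1})$, and let $v,v'$ and $c,c'$ be the next two vectors of each basis. Consider the Pl\"ucker relation
\[ p_{Ivv'}\,p_{Icc'}=p_{Ivc}\,p_{Iv'c'}-p_{Ivc'}\,p_{Iv'c}. \]
It shows that $M_j\cdot M_j$ contains the product of the highest weight vectors of $M_{j+1}$ and $M_{j-1}$. By global generation, the corresponding simple module occurs in the product of the spaces of sections. The resulting element of $\Xi$ raises $\lambda_j$ by one and lowers $\lambda_{j+1}$ by one. These $r-1$ elements generate the displayed cone, which proves the claim.

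The forms vanishing on $\Xi$ are the multiples of $\sum t_i$, and the lemma follows from Theorem \ref{thm:Del}.
\end{proof}

\subsection{An inequality for the mean positions}
Fix $1\le k<r$ and put $l=r-k$. Define
\[ x=\frac1k\sum_{i\le k}m_i,\qquad y=\frac1l\sum_{j>k}m_j,\qquad T(m)=\sum_{i\le k<j}\frac2{m_j-m_i}+\frac1{4(m_{k+1}-m_k)} . \]
The quantity $T(m)$ is a lower bound for the expected repulsion between the first $k$ particles and the others. The next lemma balances it against the external forces in a way that eliminates $\xi$.

\begin{lemma}\label{lem:force}
There are numbers $0\le\varepsilon_-\le k$ and $0\le\varepsilon_+\le l$, with $\varepsilon_-+\varepsilon_+\le r-\frac14$, such that
\begin{equation}\label{eq:force}
\frac{\alpha+k-1+\varepsilon_-/k}{x}+\frac{\beta+l-1+\varepsilon_+/l}{b-y}\ \ge\ \frac r{kl}\,T(m)+\frac\alpha y+\frac\beta{b-x}-\frac\gamma{x+a}+\frac\gamma{y+a}.
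\end{equation}
\end{lemma}

\begin{proof}
We prove this for arbitrary real $\alpha,\beta>0$, with $a,b,\gamma,\xi$ fixed. The cases $\alpha=0$ or $\beta=0$ follow by passing to a limit along a subsequence. The density then vanishes on the boundary of its domain, so integration by parts produces no boundary terms.

Write the density as $e^{\xi\sum t_i}\prod_LL^{c_L}$, where $L$ runs over the affine functions $t_i$, $b-t_i$, $t_i+a$ and $t_j-t_i$ for $i<j$. Put
\[ \varepsilon_L=c_L\big(L(m)\,\E[1/L]-1\big). \]
By Jensen's inequality $\varepsilon_L\ge0$. Integrating the $i$-th partial derivative of the density gives
\begin{equation}\label{eq:balance}
\xi+\sum_L(c_L+\varepsilon_L)\frac{\partial_iL}{L(m)}=0 .
\end{equation}

\emph{Step 1.} Let $I$ be $\{1,\dots,k\}$, $\{k+1,\dots,r\}$ or $\{1,\dots,r\}$. Let $\varepsilon_I$ be the sum of $\varepsilon_L$ over those $L$ that depend only on $t_I$. We claim that $\varepsilon_I\le|I|$.

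The marginal density of $t_I$ is $P\psi$, where $P$ is the product of the factors $L^{c_L}$ depending only on $t_I$. The function $\psi$ is log-concave by Pr\'ekopa's theorem \cite{Pr}. Integrating the divergence of $(t_I-m_I)P\psi$ gives
\[ |I|-\varepsilon_I=-\E\big[(t_I-m_I)\cdot\big(\nabla\log\psi(t_I)-\nabla\log\psi(m_I)\big)\big]\ge0 . \]
Let $\varepsilon_-$ and $\varepsilon_+$ be the values of $\varepsilon_I$ for the first two choices of $I$.

\emph{Step 2.} For $u=t_{k+1}-t_k$ we claim that $\varepsilon_u\ge\frac14$.

Condition on the midpoint $z$ of $t_k,t_{k+1}$ and on the other particles. The density of $u$ is then proportional to $u^2g(z-u/2)g(z+u/2)$ for a log-concave function $g$. This is $u^2$ times a non-increasing function, and so the same is true of the unconditional density. As in Khinchin's description of unimodal laws, $u$ is therefore distributed as a product $UW$ of independent positive variables, where $U$ has density $3U^2$ on $[0,1]$. Thus
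\[ \E u\ \E[1/u]\ge\E U\ \E[1/U]=\tfrac34\cdot\tfrac32=\tfrac98 , \]
which proves the claim. With Step 1 for $I=\{1,\dots,r\}$, we get $\varepsilon_-+\varepsilon_+\le r-\frac14$.

\emph{Step 3.} Multiply \eqref{eq:balance} by $m_i$ and sum over $i\le k$. Each of the functions $t_i$ and $t_{i'}-t_i$ with $i,i'\le k$ contributes $c_L+\varepsilon_L$. Using $m_i/(m_i+a)\le1$, we obtain
\[ \xi kx+k(\alpha+k-1)+\varepsilon_-+\sum_{i\le k}\frac{\gamma m_i}{m_i+a}\ \ge\ \sum_{i\le k}\frac{\beta m_i}{b-m_i}+\sum_{i\le k<j}\frac{2m_i}{m_j-m_i}+\frac{m_k}{4(m_{k+1}-m_k)} . \]
By Chebyshev's sum inequality and $m_k\ge x$, the last two terms add up to at least $xT(m)$. Apply Jensen's inequality to the other two sums and divide by $kx$. This gives
\[ \xi+\frac{\alpha+k-1+\varepsilon_-/k}{x}\ge\frac{T(m)}k+\frac\beta{b-x}-\frac\gamma{x+a}. \]
Next multiply \eqref{eq:balance} by $-(b-m_j)$ and sum over $j>k$. The functions $(b-t)/t$ and $(b-t)/(t+a)$ are convex, so the same argument gives
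\[ -\xi+\frac{\beta+l-1+\varepsilon_+/l}{b-y}\ge\frac{T(m)}l+\frac\alpha y+\frac\gamma{y+a}. \]
The sum of the last two inequalities is \eqref{eq:force}.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Suppose \eqref{eq:goal} fails. Since $f(0)=f(r)=0$, the maximum of $f$ on $\{0,\dots,r\}$ is then attained at some $k$ with $1\le k<r$. From $f(k)\ge0$ we get
\begin{equation}\label{eq:xy}
x\ge\alpha+k,\qquad y\le\alpha+k+r,\qquad b-y\ge\beta+l .
\end{equation}
So the left side of \eqref{eq:force} is at most $2$.

By maximality, $\sum_{i=i_0}^k(m_i-\rho_i)\ge0$ for all $i_0\le k$, and $\sum_{j=k+1}^{j_0}(m_j-\rho_j)\le0$ for all $j_0>k$. The derivatives $\partial_iT(\rho)$ are positive and increasing for $i\le k$, and negative and increasing for $i>k$. Summation by parts gives $\nabla T(\rho)\cdot(m-\rho)\ge0$. Since $T$ is convex, $T(m)\ge T(\rho)$. Put
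\[ C=\frac r{kl}\,T(\rho)-2=\frac r{kl}\Big(\frac18+\sum_{i\le k<j}\frac1{j-i}\Big)-2 . \]
With $A=a+\alpha$, the inequalities \eqref{eq:param} and \eqref{eq:xy} give
\[ \frac\gamma{x+a}-\frac\gamma{y+a}\le\frac{Ar}{(A+k)(A+k+r)}\le\Gamma:=\frac r{r+2k+2\sqrt{k(k+r)}} . \]
Thus \eqref{eq:force} implies
\begin{equation}\label{eq:contra}
\Gamma\ge C+\frac\alpha y+\frac\beta{b-x}.
\end{equation}
We derive a contradiction for each $r$.

\emph{The case $r=2$.} Here $C=\frac14$ and $\Gamma=2-\sqrt3$. If $\alpha\ge1$, then $\alpha/y\ge\alpha/(\alpha+3)\ge\frac14$. If $\beta\ge1$, then likewise $\beta/(b-x)\ge\frac14$. If $\alpha=\beta=0$, the left side of \eqref{eq:force} is at most $\varepsilon_-+\varepsilon_+\le\frac74$, which improves \eqref{eq:contra} by $\frac14$. In each case $\Gamma\ge\frac12$, which is false.

\emph{The cases $r=3,4,5$.} For $\{k,l\}=\{1,2\},\{1,3\},\{2,2\},\{1,4\},\{2,3\}$, the values of $C$ are
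\[ \tfrac7{16},\quad\tfrac{11}{18},\quad\tfrac{11}{24},\quad\tfrac{73}{96},\quad\tfrac{77}{144}. \]
Since $k/r\ge\frac15$, we have $\Gamma\le5/(7+2\sqrt6)<\frac7{16}\le C$.

\emph{The case $r\ge6$.} Choose a pair $i\le k<j$ uniformly at random, and put $w=2(j-i)/r-1$. The law of $w$ is symmetric about $0$, and
\[ \E w^2=\sigma-\frac2{3r^2},\qquad\text{where }\sigma=\frac{k^2+l^2}{3r^2}\le\frac13 . \]
By symmetry and Jensen's inequality,
\[ \frac r{kl}\sum_{i\le k<j}\frac1{j-i}=\E\frac2{1+w}=\E\frac2{1-w^2}\ge\frac2{1-\E w^2}\ge\frac2{1-\sigma}-\frac3{r^2}. \]
Also $\frac r{8kl}\ge\frac1{2r}\ge\frac3{r^2}$. With $\tau=k/r$ we conclude that
\[ C\ge\frac{2\sigma}{1-\sigma}=\frac{1-2\tau+2\tau^2}{1+\tau-\tau^2}>\frac1{1+4\tau}>\Gamma . \]
The first strict inequality is equivalent to $\tau(1-5\tau+8\tau^2)>0$, which holds for all $\tau>0$. This contradicts \eqref{eq:contra}.

So \eqref{eq:goal} holds, and Lemma \ref{lem:reduce} completes the proof.
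\end{proof}

\begin{remark}
These solitons are not Einstein. Integrating by parts against the vector field $\sum t_i(b-t_i)\partial_i$, and using $\sum m_i=r(r+\alpha)$, gives
\[ \E\sum_it_i(b-t_i)\Big(\xi+\frac\gamma{t_i+a}\Big)=0 . \]
Hence $\xi<0$.
\end{remark}

\begin{example}\label{ex:JL}
The main example in \cite{JL} is the $A_3$ quiver with positive widths and $\vec n=(d_1,d_2+1,d_3)$. Its first step is a point. So it coincides with the framed moduli space of $A_2$ with framing $(d_1+d_2+1,d_3)$ and dimension vector $(d_2,d_3)$. It is Fano exactly when $d_3\le d_1+d_2$, and it then carries a non-Einstein K\"ahler--Ricci soliton.
\end{example}

\begin{remark}
The manifolds $X_{m,k}$ have vertices with $n_i<d_i$. We do not know whether the framing $n_i=d_i+1$, which \cite{JL} uses for general networks, guarantees a soliton at every depth in the Fano case. We also do not claim that the bound $m\ge9$ is optimal.
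\end{remark}

\section{A quotient with finite automorphism group}

Let $b\ge10$ be prime to $3$, and put $d=2b$. Let $Z$ be the product of Grassmannians parametrizing one point, $b$ lines and four hyperplanes in $\bP^{d-1}$. Let $G=\PGL_d$, with Lie algebra $\fg$, and let $Y_b$ be the GIT quotient of $Z$ by $G$ for $K_Z^{-1}=\cO(d,\dots,d)$. It is a moduli space of representations of the star-shaped quiver with $b+5$ arms.

\begin{theorem}\label{thm:finite}
$Y_b$ is a Fano manifold of dimension $6b-4$ with finite automorphism group. For all sufficiently large $b$ it is not K-semistable, and it has no K\"ahler--Ricci soliton.
\end{theorem}

\subsection{Smoothness and vector fields}
Regard a point of $Z$ as a collection of subspaces $U\subset\C^d$. Their dimensions add up to $5d-3$. By \cite[Proposition 4.3]{MFK}, the point is semistable if and only if
\begin{equation}\label{eq:ss}
\sum_U\dim(U\cap W)\le(5-3/d)\dim W
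\end{equation}
for all proper non-zero subspaces $W$, and stable if all these inequalities are strict. Equality is impossible because $3\nmid d$. A stable configuration has only scalar endomorphisms. So $\pi\colon Z^s\to Y_b$ is a principal $G$-bundle, and $Y_b$ is smooth and projective. Since $\pi^*K_{Y_b}=K_{Z^s}$, it is Fano. The next lemma shows in particular that it is non-empty, of dimension $\dim Z-\dim G=3d-4$.

Let $\Sigma\subset Z$ be the locus where the point and the lines lie in a common hyperplane. It is unstable and has codimension two.

\begin{lemma}\label{lem:codim}
The unstable locus is the union of $\Sigma$ and a set of codimension at least three.
\end{lemma}

\begin{proof}
Suppose $W$ violates \eqref{eq:ss}. Put $w=\dim W$ and $u=d-w$. Let $c\le4$ be the number of the hyperplanes that contain $W$. Write the sum of $\dim(U\cap W)$ over the point and the lines as $w+t$. Let $b_1$ be the number of lines with $\dim(U\cap W)=1$. Then
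\[ t+c>4-3w/d>1,\qquad b_1\le\min(w+t,\ u+1-t). \]
For fixed $W$ these incidences impose $(w+t)u-b_1+cw$ conditions, and $W$ moves in dimension $wu$. So the corresponding locus has codimension at least $\nu=tu-b_1+cw$.

Suppose $t\ge1$. Then $\nu\ge(t-1)(u+1)+cw$. For $t\ge2$ this is at least $3$ unless $(t,u,c)=(2,1,0)$, in which case the configuration lies in $\Sigma$. For $t=1$, either $c\ge3$, or $c\ge1$ and $w>d/3$. So $\nu\ge3$.

Suppose $t\le0$. Then $\nu\ge(c-1)w+tu$. If $t+c=4$, then $(t,c)=(0,4)$ and $\nu\ge3w$. If $t+c=3$, then $t\in\{0,-1\}$ and $u<2w$. If $t+c=2$, then $t\in\{0,-1,-2\}$ and $u<w/2$. In these last two cases $\nu\ge w>d/3>3$.
\end{proof}

Vector fields on quiver moduli are computed under general hypotheses in \cite{BBFR}, using the weight method of Teleman \cite{Te}. In our case that method gives a short direct proof.

\begin{lemma}\label{lem:aut}
$H^0(Y_b,T_{Y_b})=0$. Hence the automorphism group of $Y_b$ is finite.
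\end{lemma}

\begin{proof}
The sequence $0\to\fg\otimes\cO\to T_{Z^s}\to\pi^*T_{Y_b}\to0$ gives an exact sequence
\[ H^0(Z^s,T_Z)^G\to H^0(Y_b,T_{Y_b})\to\big(\fg\otimes H^1(Z^s,\cO)\big)^G . \]
By Lemma \ref{lem:codim}, $H^0(Z^s,T_Z)=H^0(Z,T_Z)=\fg^{\oplus(b+5)}$. This has no invariants.

Let $Z'$ be the space of configurations of the point and the lines alone that span a subspace of $\C^d$ of dimension at least $d-1$. Its complement in the product of Grassmannians has codimension six, so $H^1(Z',\cO)=0$. Let $\Sigma'\subset Z'$ be the locus where the span is a hyperplane. It is smooth of codimension two. By Lemma \ref{lem:codim} and the K\"unneth formula,
\[ H^1(Z^s,\cO)=H^1(Z'\setminus\Sigma',\cO)\subset H^2_{\Sigma'}(Z',\cO)=H^0\big(Z',\cH^2_{\Sigma'}(\cO)\big). \]
The local cohomology sheaf on the right has an exhaustive equivariant filtration with quotients $\det\mathcal N\otimes\Sym^i\mathcal N$ for $i\ge0$. Here $\mathcal N$ is the normal bundle of $\Sigma'$. Its fiber is $\Hom(\ker,\operatorname{coker})$ for the summation map $\bigoplus U\to\C^d$.

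Given a point of $\Sigma'$, take the one-parameter subgroup that acts trivially on the span and with weight one on a complementary line. It fixes the point and acts on $\mathcal N$ with weight one. Its weights on $\fg$ are at least $-1$. So all its weights on $\fg\otimes\det\mathcal N\otimes\Sym^i\mathcal N$ are positive, and every invariant section of this bundle vanishes at the point. Hence $(\fg\otimes H^1(Z^s,\cO))^G=0$.
\end{proof}

\subsection{A destabilizing divisor}
Let $D\subset Y_b$ be the prime divisor on which the $b$ lines do not span $\bP^{d-1}$. Put $K=K_{Y_b}$ and
\[ S(D)=\int_0^\infty\frac{\vol(-K-uD)}{\vol(-K)}\,du . \]
A K-semistable Fano manifold satisfies $S(D)\le1$ for every prime divisor $D$ on it \cite{Fu,Li}.

Let $s_\lambda$ denote the Schur polynomial in $z=(z_1,\dots,z_4)$.

\begin{lemma}\label{lem:hilb}
For integers $\ell,j\ge0$, the number $h^0(Y_b,-\ell K-jD)$ is the coefficient of $(z_1z_2z_3z_4)^{\ell d}$ in
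\[ \prod_{\mu=1}^4(1-z_\mu)\cdot\Big(\sum_{a\ge j}s_{(3\ell+a)}(z)\Big)\cdot\chi_\ell(z)^b,\qquad\text{where }\chi_\ell(z)=\sum_{a\ge0}s_{(3\ell+a,\,3\ell)}(z). \]
\end{lemma}

\begin{proof}
Represent the point by a vector $v_0$, the lines by pairs $(v_1,v_2),\dots,(v_{d-1},v_d)$, and the hyperplanes by covectors $\phi_1,\dots,\phi_4$. By Lemma \ref{lem:codim}, the sections of $-\ell K$ are the $\SL_d\times\SL_2^b$-invariant polynomials of degree $\ell d$ in each vector and each covector.

By the fundamental theorems of invariant theory \cite{We}, the $\SL_d$-invariants are generated by
\[ x_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_d),\qquad y_{\mu i}=\phi_\mu(v_i), \]
and the relations are generated by the four quadrics $f_\mu=\sum_{i=0}^dx_iy_{\mu i}$. These form a regular sequence, because their zero set has codimension four. The divisor $D$ is cut out by $x_0$.

Consider a monomial of degree $\ell d$ in each $\phi_\mu$. Let $a_i$ be its degree in $x_i$, and $c_i$ its total degree in $y_{1i},\dots,y_{4i}$. Its degree in $v_i$ is $\sum_{i'}a_{i'}-a_i+c_i$. Since $\sum c_i=4\ell d$, these degrees all equal $\ell d$ if and only if $c_i-a_i=3\ell$ for all $i$.

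Now count the $\SL_2^b$-invariants in the polynomial ring $\C[x,y]$ that have $c_i-a_i=3\ell$ for all $i$ and are divisible by $x_0^j$. Let $z_\mu$ record the degree in $\phi_\mu$. The variables with $i=0$ contribute $\sum_{a\ge j}s_{(3\ell+a)}$. Each line contributes $\chi_\ell$, since by the Cauchy formula
\[ \big(\Sym^a\C^2\otimes\Sym^{6\ell+a}(\C^2\otimes\C^4)\big)^{\SL_2}=S_{(3\ell+a,\,3\ell)}\C^4 . \]
Multiplication by $f_\mu$ commutes with $\SL_2^b$, preserves each $c_i-a_i$, and raises the degree in $\phi_\mu$ by one. Also $x_0$ is a non-zero-divisor modulo the $f_\mu$. So the Koszul complex gives the remaining factor $\prod_\mu(1-z_\mu)$.
\end{proof}

The polynomial $3h^3+h^2-4h-4$ changes sign on $(1,\frac32)$. Let $h$ be a root in this interval. Then
\begin{align}
\int_0^\infty(a-2)\,a(3+a)^2e^{-ha}\,da&=-6h^{-5}(3h^3+h^2-4h-4)=0,\label{eq:h1}\\
\int_0^\infty(a-1)(3+a)^3e^{-ha}\,da&=h^{-5}(24+48h+36h^2-27h^4)>0.\label{eq:h2}
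\end{align}
The last inequality holds because $(24+48h+36h^2)/h^4$ is decreasing and exceeds $27$ at $h=\frac32$.

\begin{prop}\label{prop:limit}
For each $u\ge0$,
\[ \lim_{b\to\infty}\frac{\vol(-K-uD)}{\vol(-K)}=\frac{\int_u^\infty(3+a)^3e^{-ha}\,da}{\int_0^\infty(3+a)^3e^{-ha}\,da}. \]
\end{prop}

\begin{proof}
We first let $\ell\to\infty$ with $b$ fixed. Put $z_\mu=e^{-(h+\mathbf i\tau_\mu)/\ell}$, where $\tau\in[-\pi\ell,\pi\ell]^4$.

The monomials of $\chi_\ell$ are indexed by Gelfand--Tsetlin patterns with top row $(3\ell+a,3\ell,0,0)$, where $a\ge0$ varies. These are the lattice points of $\ell P$ for a fixed six-dimensional polyhedron $P$. The weight is an affine map $w\colon P\to\R^4$ whose linear part maps $\Z^6$ onto $\Z^4$. We have $\sum w_\mu=6+a$, and every coordinate on $P$ lies between $0$ and $3+a$. By convergence of Riemann sums,
\[ \ell^{-6}\chi_\ell(z)\to\Lambda(\tau):=\int_Pe^{-\sum(h+\mathbf i\tau_\mu)w_\mu}. \]

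Translate the sum by a lattice vector that maps to the $\mu$-th basis vector of $\Z^4$. The terms that do not cancel lie within a bounded distance of the boundary of $\ell P$, so $|(1-z_\mu)\chi_\ell(z)|\le C\ell^5$. It follows that
\begin{equation}\label{eq:decay}
|\ell^{-6}\chi_\ell(z)|\le C'/(1+|\tau|)
\end{equation}
uniformly in $\ell$. The same bound holds for $\Lambda$. Similarly, $\ell^{-4}\sum_{a\ge u\ell}s_{(3\ell+a)}(z)$ is uniformly bounded and converges to
\[ \Lambda_u(\tau):=\int_{w\in\R^4_{\ge0},\ \sum w_\mu\ge3+u}e^{-\sum(h+\mathbf i\tau_\mu)w_\mu}\,dw . \]
Finally, $\ell(1-z_\mu)\to h+\mathbf i\tau_\mu$, and $|\ell(1-z_\mu)|\le|h+\mathbf i\tau_\mu|$.

Apply Cauchy's integral formula to Lemma \ref{lem:hilb}. Since $b\ge9$, the bound \eqref{eq:decay} allows dominated convergence. Using $d=2b$, we obtain
\[ \vol(-K-uD)=C_b\int_{\R^4}g_u(\tau)\,\varphi(\tau)^b\,d\tau , \]
where $C_b>0$ does not depend on $u$, and
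\[ g_u(\tau)=\Lambda_u(\tau)\prod_\mu(h+\mathbf i\tau_\mu),\qquad\varphi(\tau)=e^{2\mathbf i\sum\tau_\mu}\,\Lambda(\tau)/\Lambda(0). \]

Now we let $b\to\infty$. The function $\varphi$ is the characteristic function of $(2,2,2,2)-w$ for the probability measure on $P$ proportional to $e^{-h\sum w_\mu}$. The law of $w$ has a density and finite moments. It is invariant under permutations of the coordinates, because Schur polynomials are symmetric. By Weyl's dimension formula, the density of $a$ is proportional to $a(3+a)^2e^{-ha}$. So \eqref{eq:h1} gives $\E a=2$, and therefore $\E w=(2,2,2,2)$.

It follows that $\varphi(\tau)=\exp(-q(\tau)+o(|\tau|^2))$ near $0$, for a positive definite quadratic form $q$. Outside any neighborhood of $0$ we have $\sup|\varphi|<1$, and $|g_u||\varphi|^9$ is integrable. Rescaling $\tau$ by $b^{-1/2}$ near $0$, we get
\[ b^2\int_{\R^4} g_u\,\varphi^b\,d\tau\longrightarrow g_u(0)\int_{\R^4}e^{-q(\tau)}\,d\tau . \]
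Since $g_u(0)$ is a fixed positive multiple of $\int_u^\infty(3+a)^3e^{-ha}\,da$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The first assertion was proved in the previous subsection. By Proposition \ref{prop:limit}, Fatou's lemma and \eqref{eq:h2},
\[ \liminf_{b\to\infty}S(D)\ge\frac{\int_0^\infty a(3+a)^3e^{-ha}\,da}{\int_0^\infty(3+a)^3e^{-ha}\,da}>1 . \]
So for large $b$ the manifold $Y_b$ is not K-semistable, and hence is not K\"ahler--Einstein \cite{Ti,Be}. By Lemma \ref{lem:aut}, any soliton on $Y_b$ would be K\"ahler--Einstein.
\end{proof}

\end{document}
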